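\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{nummer}{ }[section]
\newtheorem{thm}[nummer]{\sc Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{lem}[nummer]{\sc Lemma}
\newtheorem{cor}[nummer]{\sc Corollary}
\newtheorem{fct}[nummer]{\sc Fact}
\newtheorem{rmk}{\sc Remark}
\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\space}

\newcommand\ZF{\mathsf{ZF}}
\newcommand\Z{\mathbb{Z}}
\newcommand\subs{\subseteq}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cR{\mathcal{R}}
\newcommand{\RC}[1]{\operatorname{RC}_{#1}}
\newcommand{\Cm}[1]{\operatorname{C}^{-}_{#1}}
\newcommand{\MOD}[1]{\mathbf{MOD}_{#1}}
\newcommand{\CYC}[1]{\mathbf{CYC}_{#1}}
\newcommand{\GEO}[1]{\mathbf{GEO}_{#1}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
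\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\begin{center}
{\Large\sc Sets of Ramsey Choice Principles\\[.5ex] and Montenegro's Question}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
The principle $\RC n$ asserts that each infinite set has an infinite subset
whose $n$-element subsets admit a choice function, and $\Cm n$ asserts that each
infinite family of $n$-element sets has an infinite subfamily with a choice
function. For an arbitrary set $M$ of integers $m\ge2$, we determine which
$\RC n$ and which $\Cm n$ follow in $\ZF$ from the principles $\RC m$, $m\in M$.
For a single hypothesis and the conclusion $\RC n$, this gives the theorem of
Halbeisen, Plati and Shelah without the ternary Goldbach conjecture. We also find
that $\RC m\Rightarrow\Cm n$ is provable for exactly fifteen pairs $m,n\ge2$.
In particular, $\RC n\Rightarrow\Cm n$ is provable if and only if
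$n\in\{2,3,4,6\}$, which settles a question of Montenegro.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: Ramsey choice, partial choice, permutation models,
convex geometries, ordinal definability\\
{\bf 2020 Mathematics Subject Classification\/}: {\bf 03E25}, 03E35}
\end{quote}

\section{Introduction}

Let $n\ge2$. An \emph{$n$-selector} on a set $Y$ is a choice function on the set
$[Y]^n$ of its $n$-element subsets. Ramsey Choice, $\RC n$, says that each
infinite set has an infinite subset carrying an $n$-selector. Partial Choice,
$\Cm n$, says that each infinite family of $n$-element sets has an infinite
subfamily with a choice function. Montenegro~\cite{Mon} proved
$\RC n\Rightarrow\Cm n$ for $n\le4$. The question for $n\ge5$ was taken up by
Halbeisen and Tachtsis~\cite{HT} and by Halbeisen and Schumacher~\cite{HS}, and
is listed as open in~\cite{HPSh}. In~\cite{HT} it is shown that $\RC m$ implies
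neither $\RC n$ nor $\Cm n$ if some prime divides $n$ but not~$m$.
In~\cite{HS} the implications from $\RC m$ to partial choice for
\emph{well-orderable} families are classified, and $\Cm3$ and $\Cm9$ are derived
from~$\RC6$. Finally, Halbeisen, Plati and Shelah~\cite{HPSh} showed that
$\RC2\Rightarrow\RC4$ is the only provable implication between two different
Ramsey Choice principles. Their proof uses the ternary Goldbach conjecture, for
which they refer to Helfgott~\cite{Hel}.

We allow an arbitrary set $M$ of integers $m\ge2$ as hypothesis, and write
$\RC M$ for the scheme $\{\RC m:m\in M\}$. If a group $G$ acts on a set $F$, we
call a non-empty finite $P\subs F$ \emph{bad} for $G$ if the setwise stabiliser
$G_P$ fixes no element of~$P$. Our first result (Theorem~\ref{thm:RC}) is that
$\ZF+\RC M$ proves $\RC n$ if and only if
\begin{equation}\tag{R}\label{R}
\text{each $G\le S_n$ without fixed points has a bad set whose size is in $M$.}
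\end{equation}
This is a counterpart of the theorem of Mostowski and Gauntt on the full axioms
of choice for $n$-element sets (see~\cite[Ch.\,7]{Jech}). From it we obtain the
theorem of~\cite{HPSh} with no number theory beyond Bertrand's postulate.

The second result (Theorem~\ref{thm:C}) treats the conclusion $\Cm n$. Let $d>1$
be squarefree. We call $n$ a \emph{$d$-sum} if it is a sum of prime divisors
of~$d$, repetitions allowed. We call $m$ \emph{$d$-short} if it is a sum of at
most three numbers from $\{1,\dots,d\}$, none of them coprime to~$d$. Then
$\ZF+\RC M$ proves $\Cm n$ if and only if
\begin{equation}\tag{C}\label{C}
\begin{gathered}
\text{for each squarefree $d>1$ such that $n$ is a $d$-sum, $M$ contains}\\
\text{a number which is not coprime to $d$, and a $d$-short number.}
\end{gathered}
\end{equation}
It follows (Corollary~\ref{cor:table}) that the provable implications
$\RC m\Rightarrow\Cm n$ are exactly these:
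\begin{equation}\tag{T}\label{T}
\begin{array}{c|c|c|c|c|c|c|c|c}
m&2&3&4&6&9&10&14&15\\ \hline
n&2,\,4&3&2,\,4&2,\,3,\,4,\,6,\,8,\,9&3&5&7&5
\end{array}
\end{equation}
So Montenegro's question has a positive answer for $n=6$, and a negative answer
for $n=5$ and for all $n\ge7$. The entries with $m\le4$ and the pairs $(6,3)$ and
$(6,9)$ follow from the papers cited above. The other eight appear to be new.

Unprovability statements presuppose the consistency of~$\ZF$. We prove them with
permutation models, built over a ground model with choice (see~\cite{Jech}), and
with the theorem of Pincus~\cite[Theorem~3A3]{Pin}: \emph{a finite conjunction of
injectively boundable statements which holds in a permutation model holds in a
model of\/~$\ZF$} (see also~\cite[Note~103]{HR}). The statements $\neg\RC n$ and
$\neg\Cm n$ are boundable, hence injectively boundable. Also $\RC m$ is
injectively boundable, since it is automatic for sets with a countably infinite
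subset (see~\cite{HS} and~\cite[\S3]{HPSc}). As a proof uses only finitely many
axioms, the method applies to infinite $M$ as well.

We write $X+u$ and $X-u$ for $X\cup\{u\}$ and $X\setminus\{u\}$, and ``almost
all'' means all but finitely many. We begin with two simple facts.

\begin{fct}\label{fct:bad}
A group which preserves an $m$-selector on $F$ has no bad $m$-element set.
If the Axiom of Choice holds, then conversely a group acting on $F$ without bad
$m$-element sets preserves some $m$-selector.
\end{fct}

\begin{proof}
The stabiliser of $P$ fixes the element selected from~$P$. For the converse,
take one $P$ from each orbit on $[F]^m$, select a fixed point of $G_P$ in $P$,
and transport this choice along the orbit.
\end{proof}

\begin{fct}\label{fct:pos}
If\/ \eqref{R} holds, then $\ZF+\RC M$ proves $\RC n$.
\end{fct}

\begin{proof}
Only numbers $m\le n$ matter in \eqref{R}, so let $M$ be finite. Given an
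infinite set, successive applications of the $\RC m$ yield an infinite subset $Y$
with an $m$-selector for each $m\in M$. This makes each $z\in[Y]^n$ a finite
structure. For each of the finitely many isomorphism types, fix a representative
on $\{0,\dots,n-1\}$. Its automorphism group has no bad set with size in $M$, so
by \eqref{R} it has a fixed point. Mark one. All isomorphisms from the
representative onto $z$ send the marked point to the same element of $z$, and we
select this element.
\end{proof}

\section{A model in which $\RC M$ holds}

An \emph{$M$-structure} is a set with an $m$-selector for each $m\in M$. A
partially defined selector can be extended arbitrarily, so finite $M$-structures
can be amalgamated disjointly. Let $A$ be their Fra\"\i ss\'e limit
(see~\cite[\S7.1]{Hod}). Thus an embedding into $A$ of a substructure of a finite
$M$-structure extends to the whole structure, and isomorphisms between finite
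substructures of $A$ extend to automorphisms. Let $\MOD M$ be the permutation
model with atoms $A$, the automorphism group of $A$, and finite supports. For
$M=\{m\}$ this is the model of~\cite{HPSh}, and we follow their plan of embedding
a set of atoms into the given set.

\begin{prp}\label{prp:MOD}
$\RC M$ holds in $\MOD M$.
\end{prp}

\begin{proof}
Let $X$ be an infinite set with support $S_0$. If $S_0$ supports all elements of
$X$, then $X$ is well-orderable and we are done. Otherwise there are $z\in X$, a
finite $S\supseteq S_0$ and an atom $e$ such that $z$ is supported by $S+e$ but
not by~$S$. The orbit $O$ of $e$ under $\fix(S)$ is infinite, by disjoint
amalgamation. Setting $z_{\pi e}:=\pi z$ for $\pi\in\fix(S)$ defines a map
$O\to X$ with support~$S$. It suffices to show that this map is injective,
because it then carries the selectors on $O$ to an infinite subset of~$X$.

Suppose that $z_a=z_{a'}$ with $a\ne a'$, and let $b\ne c$ be in~$O$. Extend the
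structure $S+b+c$ by a new point $w$, so that both $(a,a')\mapsto(b,w)$ and
$(a,a')\mapsto(c,w)$ are isomorphisms over~$S$. These requirements agree on the
overlaps $S+b$, $S+c$ and $S+w$, and from sets containing $b$, $c$ and $w$ we
select arbitrarily. We may take $w$ in $A$, and then $z_b=z_w=z_c$. So the map is
constant and $S$ supports~$z$, a contradiction.
\end{proof}

\section{Which $\RC n$ follow from $\RC M$\,?}

\begin{prp}\label{prp:neg}
If\/ \eqref{R} fails, then in $\MOD M$ no infinite set of atoms carries an
$n$-selector.
\end{prp}

\begin{proof}
Let $G$ act on $B=\{0,\dots,n-1\}$ with no fixed point and no bad set with size
in~$M$. Suppose that $S$ supports an infinite $Y\subs A$ and an $n$-selector $f$
on $Y$, and pick $a\in Y\setminus S$. We make the disjoint union $S\cup B$ an
$M$-structure. Let $P$ be a subset with $|P|\in M$.
\begin{itemize}
\item If $|P\cap B|\le1$, select as in $S+a$, identifying the point of $P\cap B$,
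if there is one, with~$a$.
\item If $P\subs B$, use a fixed $G$-invariant selector (Fact~\ref{fct:bad}).
\item Otherwise, select the first point of $P\cap S$ in a fixed ordering of~$S$.
\end{itemize}
Then $G$, acting trivially on $S$, consists of automorphisms. Embed $S\cup B$
into $A$ over~$S$. Each point of $B$ now lies in the $\fix(S)$-orbit of $a$, so
$B\subs Y$. Each $g\in G$ extends to an element of $\fix(S)$, and hence fixes
$f(B)$. This contradicts the choice of~$G$.
\end{proof}

\begin{thm}\label{thm:RC}
For $n\ge2$ and any set $M$ of integers $m\ge2$, the following are equivalent:
{\rm(a)}~$\ZF+\RC M$ proves $\RC n$; {\rm(b)}~$\RC n$ holds in $\MOD M$;
{\rm(c)}~condition \eqref{R} holds.
\end{thm}

\begin{proof}
Proposition~\ref{prp:MOD} and Pincus' theorem give (a)$\Rightarrow$(b),
Proposition~\ref{prp:neg} gives (b)$\Rightarrow$(c), and Fact~\ref{fct:pos}
gives (c)$\Rightarrow$(a).
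\end{proof}

For a single hypothesis, the next lemma takes the place of the ternary Goldbach
conjecture. We use Bertrand's postulate in its original form, proved by
Chebyshev: for each integer $m\ge4$ there is a prime $p$ with $m<p<2m-2$. We
also use, here and later, that for coprime $a,b$ each integer
$n\ge(a-1)(b-1)$ is a sum of $a$'s and~$b$'s.

\begin{lem}\label{lem:primes}
Let $m\ge1$ and $n\ge2$, with $m\ne n$ and $(m,n)\ne(2,4)$. Then $n$ can be
written as a sum of primes in such a way that no subsum equals~$m$.
\end{lem}

\begin{proof}
We use induction on~$n$. The case $m>n$ is trivial. Since $m$ is a subsum if and
only if $n-m$ is, we may assume $m\le n/2$. If some prime $q$ divides $n$ but not
$m$, write $n=q+\dots+q$. So assume that all prime divisors of $n$ divide~$m$.

If $m=2$, then $n\ge8$, and we write $n$ as a sum of $3$'s and~$5$'s. If $m=3$,
we write $n$ as a sum of $2$'s and~$5$'s. If $m\ge4$, take a prime $p$ with
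$m<p<2m-2$. Then $n-p\ge3$. Moreover $n-p\ne m$, as otherwise a prime divisor of
$n$ would divide both $m$ and~$p$. Apply the induction hypothesis to $(m,n-p)$
and add the summand $p$, which is too large to occur in a subsum equal to~$m$.
\end{proof}

\begin{cor}\label{cor:single}
For $m,n\ge2$, $\ZF$ proves $\RC m\Rightarrow\RC n$ if and only if $m=n$ or
$(m,n)=(2,4)$.
\end{cor}

\begin{proof}
A subgroup of $S_4$ without fixed points has even order, and a $2$-cycle of one
of its involutions is a bad set. So \eqref{R} holds for $(2,4)$, and it clearly
holds for $m=n$. In all other cases, let $G$ be generated by a permutation whose
cycle lengths are the primes from Lemma~\ref{lem:primes}. Each bad set of $G$ is
a union of cycles, so \eqref{R} fails.
\end{proof}

\begin{rmk}\rm
Several hypotheses can give more than each of them gives alone. For example,
$\RC2\wedge\RC3$ implies $\RC n$ exactly for $n\in\{2,3,4,6,8,9\}$. These are the
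numbers which are not sums of primes $p\ge5$, that is, those for which each
$G\le S_n$ without fixed points has an element of order $2$ or~$3$.
\end{rmk}

\begin{rmk}\rm
The cyclic groups used in~\cite{HPSh} do not suffice for general~$M$. Take
$M=\{3,5,13\}$ and $n=15$. The affine group of $\mathbb F_8$ acts on
$\mathbb F_8\sqcup\mathbb F_8^\times$, on the second part through its linear
quotient. Its non-trivial subgroups are $2$-groups, groups of order $7$, and the
whole group. So its bad sets have sizes $2,4,6,7,8,14,15$, and \eqref{R} fails.
On the other hand, take a permutation of $15$ points without fixed points. Either
it has a cycle of length divisible by $3$, $5$ or $13$, or it has one cycle of
length $7$ or $11$ and otherwise only cycles of lengths $2$, $4$, $8$. In the
first case the group it generates has a bad set of size $3$, $5$ or~$13$. In the
second case it has one of size $13$, by Lemma~\ref{lem:sylow} applied to the even
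cycles.
\end{rmk}

\section{Two models in which $\Cm n$ fails}

Throughout this section $d>1$ is squarefree, and $n=p_1+\dots+p_r$ with primes
$p_j\mid d$. A \emph{torsor} of a group is a set on which it acts regularly. For
a $\Z/d\Z$-torsor $T$, let $T/p_j$ be the set of orbits of $p_j\Z/d\Z$, and let
$$F(T):=\bigcup_{j=1}^r\,\{j\}\times T/p_j .$$
This set has $n$ elements, and the rotation $t\mapsto t+1$ of $T$ moves all of
them.

The first model, $\CYC d$, has as atoms the disjoint union of the sets
$\Z/d^k\Z$ for $k\ge1$. The group is $\Z$, acting by translation, and supports
are finite. So each set in the model is fixed by some $d^k\Z$.

\begin{prp}\label{prp:CYC}
In $\CYC d$, $\Cm n$ fails and $\RC m$ holds for all $m$ coprime to~$d$.
\end{prp}

\begin{proof}
Each coset $T$ of $d^{k-1}\Z$ in $\Z/d^k\Z$ is a $\Z/d\Z$-torsor, rotated
by~$d^{k-1}$. The family of all the sets $F(T)$ is in the model. Suppose that a
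choice function on an infinite subfamily is fixed by~$d^l\Z$. It is defined at
some $F(T)$ with $k>l$. But $d^{k-1}$ fixes $F(T)$ and moves all its elements, a
contradiction.

Now let $X$ be an infinite set fixed by $U=d^k\Z$. The $U$-orbits in $X$ are
finite, and their lengths divide powers of~$d$. By Dickson's lemma, each infinite
sequence in $\omega^s$, $s$ finite, has an infinite coordinatewise non-decreasing
subsequence. So there are distinct orbits $X_0,X_1,\dots$ such that $|X_j|$
divides $|X_{j+1}|$ for all~$j$. Their union $Y$ is in the model.

Let $P\in[Y]^m$ and write $U_P=cU$ with $c\ge1$. The orbits of $U_P$ in $X_j$
have length $|X_j|/\gcd(c,|X_j|)$, and each of these numbers divides the next.
So the length of a shortest $U_P$-orbit in $P$ divides~$m$. It also divides a
power of $d$, so it equals~$1$. Hence $U$ has no bad $m$-element set in $Y$, and
by Fact~\ref{fct:bad} there is a $U$-invariant $m$-selector on~$Y$.
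\end{proof}

Taking $d=6$ already gives $\RC5\not\Rightarrow\Cm5$.

In the second model the atoms again come in $\Z/d\Z$-torsors. We arrange that
over any support almost every torsor can be rotated, while the stabiliser of a
finite set of torsors moves at most three of them. For this we use the convex
geometries of Edelman and Jamison~\cite{EJ}. Amalgamation classes with a bound on
the size of independent sets go back to Laskowski and Shelah, and were developed
in~\cite{BKL}.

A \emph{geometry} is a finite set $D$ with a family of \emph{closed} subsets such
that:
\begin{itemize}
\item $\emptyset$ and $D$ are closed, and so are intersections of closed sets;
\item for each closed $X\ne D$ there is $u\notin X$ such that $X+u$ is closed;
\item each closed $X$ has at most three \emph{extreme points}, that is, points
$u\in X$ such that $X-u$ is closed.
\end{itemize}
Let $\cl(X)$ be the least closed superset of~$X$. A \emph{chain} is a sequence of
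closed sets which grows by one point at each step. If $X\subs K$ are closed, we
get a chain from $X$ to $K$ by intersecting a chain from $X$ to $D$ with~$K$. So
closed subsets are geometries. Looking at the last step of a chain, we also see:
\begin{equation}\label{eq:ext}
\text{if $X$ is closed and $u\notin X$, then $u$ is an extreme point of
$\cl(X+u)$.}
\end{equation}

Call a family $\cZ$ of closed subsets of $D$ \emph{admissible} if:
\begin{itemize}
\item[(Z1)] $D\in\cZ$, and $\cZ$ is closed under intersections;
\item[(Z2)] for each $X\in\cZ$ other than $D$ there is $u\notin X$ with
$X+u\in\cZ$;
\item[(Z3)] for each $X\in\cZ$ there are at most two $u\in X$ with $X-u\in\cZ$.
\end{itemize}
If $\cZ$ is admissible and $w$ is a new point, then adding the closed sets $X+w$
for $X\in\cZ$ gives a geometry on $D+w$. Conversely, if $D$ is closed in a
geometry $D+w$, then $\cZ(w/D):=\{X\subs D:X+w\text{ is closed}\}$ is admissible.
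Both assertions follow from the definitions, since $w$ is an extreme point of
each closed set containing it.

\begin{lem}\label{lem:chains}
Let $S$ be a common closed subgeometry of $D$ and $S+w$, where $w\notin D$. Let
$\mathcal C_1$ and $\mathcal C_2$ be chains from $S$ to~$D$. Then
$$\cZ:=\cZ(w/S)\cup\{X_1\cap X_2:X_1\in\mathcal C_1,\ X_2\in\mathcal C_2\}$$
is admissible for~$D$. In the resulting geometry $D+w$, both $D$ and $S+w$ are
closed subgeometries.
\end{lem}

\begin{proof}
The sets of the first kind are contained in $S$, those of the second kind contain
$S$, and $S$ is of both kinds. This gives (Z1) and the last assertion. It also
reduces (Z2) and (Z3) to sets of the second kind. Given such a set $X\ne D$,
write $X=X_1\cap X_2$ with the pair $(X_1,X_2)$ maximal. Replacing an $X_j\ne D$
by its successor adds exactly one point to $X$, which proves~(Z2). If $X\ne S$
and $X-u\in\cZ$, then $X-u$ is of the second kind. So $u$ is the last point of
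$X$ to enter $\mathcal C_1$ or the last to enter $\mathcal C_2$, which
proves~(Z3).
\end{proof}

A \emph{labelled geometry} is a geometry $D$ with pairwise disjoint
$\Z/d\Z$-torsors $T_i$, $i\in D$, and with a \emph{label} for each closed
set~$K$. The label consists of a linear order of $K$ and of one point of $T_i$
for each non-extreme $i\in K$. No relation is required between the labels of
different closed sets. An embedding is an isomorphism onto a closed subset with
the induced structure.

Labelled geometries can be amalgamated disjointly over a common closed subset:
apply Lemma~\ref{lem:chains} once for each step of a chain, and label the new
closed sets arbitrarily. There are countably many isomorphism types. So
Fra\"\i ss\'e's construction gives a countable structure $I$, the union of an
increasing sequence of labelled geometries each closed in the next, such that:
\begin{itemize}
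\item an embedding into $I$ of a closed subset of a labelled geometry $D$ extends
to~$D$;
\item isomorphisms between closed subsets of $I$ extend to automorphisms of~$I$.
\end{itemize}
Closed subsets of $I$ are always understood to be finite. Let $\GEO d$ be the
permutation model with atoms $\bigcup_{i\in I}T_i$, the automorphism group of
$I$, and finite supports. For closed $K$, let $\fix(K)$ be the group of
automorphisms fixing all points of all $T_i$ with $i\in K$. We say that $K$
supports the sets fixed by this group.

\begin{lem}\label{lem:prim}
Let $S$ and $S+e$ be closed, $e\notin S$, and let $S+e$ support~$z$. If some
$\sigma\in\fix(S)$ fixes $z$ and moves $e$, then $S$ supports~$z$.
\end{lem}

\begin{proof}
Fix $a\in T_e$ and let $O$ be its orbit under $\fix(S)$. For an atom $b$, let
$\bar b$ be the index with $b\in T_{\bar b}$. As before, $z_{\pi a}:=\pi z$
defines an equivariant map on $O$, and we have to show that it is constant.

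Fix a linear order of $S$, and a point $r_i\in T_i$ for each $i\in S$. Call a
pair $(b,b')\in O^2$ with $\bar b\ne\bar b'$ \emph{simple} if:
\begin{itemize}
\item $K=S+\bar b+\bar b'$ is closed, and no proper closed subset of $K$ contains
both $\bar b$ and~$\bar b'$;
\item the label of $K$ consists of the order of $S$ followed by $\bar b,\bar b'$,
and of the points~$r_i$.
\end{itemize}
(The extreme points of such a $K$ are exactly $\bar b$ and $\bar b'$.) Each
proper closed subset of $K$ lies in $S+\bar b$ or in $S+\bar b'$. Hence all
simple pairs are conjugate under $\fix(S)$.

\step{Claim.} If $(b,b')$ is simple, then $z_b=z_{b'}$.

\medskip
It suffices to find one such pair. Let $a'=\sigma a$, $e'=\sigma e$,
$D=\cl(S+e+e')$ and $D_0=D-e'$. By \eqref{eq:ext}, $D_0$ is closed. The family
$\cZ(e'/D_0)$ contains $S$, so by (Z2) it contains a chain
$S=X_0\subset\dots\subset X_l=D_0$. The family
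$$\cZ:=\cZ(e'/D_0)\cup\{X_j+e':j\le l\}$$
is admissible for~$D$. Indeed, (Z1) and (Z2) are clear, and the only members
obtained by removing a point from $X_j+e'$ are $X_j$ and, for $j>0$,
$X_{j-1}+e'$. Use $\cZ$ to add a point~$e''$. Label $D_0+e''$ as a copy of $D$
over $D_0$, and let $a''$ correspond to~$a'$. The closed sets containing both
$e'$ and $e''$ are the sets $X_j+e'+e''$, and we label them so that $(a',a'')$
satisfies the two conditions above. Embed $D+e''$ into $I$ over~$D$. Some
$\pi\in\fix(D_0)$ maps $a'$ to $a''$, so $(a',a'')$ is simple. Since
$S+e\subs D_0$ and $z_{a'}=z$, we get $z_{a''}=\pi z=z=z_{a'}$. This proves the
claim.

\medskip
Now let $b,c\in O$ and $D=\cl(S+\bar b+\bar c)$. Take chains from $S$ to $D$
through $S+\bar b$ and through $S+\bar c$. Use Lemma~\ref{lem:chains} to add a
point $w$ such that $S+w$ is a copy of $S+e$, and let $a^*$ correspond to~$a$.
Then $S+\bar b+w$ is closed, and none of its proper closed subsets contains both
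$\bar b$ and~$w$. The same holds for~$\bar c$. So we can choose the labels and
embed $D+w$ into $I$ over $D$ so that $(b,a^*)$ and $(c,a^*)$ are simple. By the
claim, $z_b=z_{a^*}=z_c$.
\end{proof}

\begin{prp}\label{prp:GEO}
In $\GEO d$, $\Cm n$ fails and $\RC m$ holds for all $m$ which are not $d$-short.
\end{prp}

\begin{proof}
Suppose that a closed set $S$ supports a choice function on an infinite subfamily
of $\{F(T_i):i\in I\}$. It is defined at some $F(T_i)$ with $i\notin S$.
By~\eqref{eq:ext}, $i$ is extreme in $K=\cl(S+i)$, and hence in each closed
subset of $K$ containing~$i$. So no label within $K$ uses a point of $T_i$, and
rotating $T_i$ alone is an automorphism of~$K$. It extends to an element of
$\fix(S)$ which fixes $F(T_i)$ and moves all its elements, a contradiction.

Now let $X$ be an infinite set with closed support~$S_0$. We may assume that some
$z\in X$ is not supported by~$S_0$. Following a chain from $S_0$ to a support of
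$z$, we find closed sets $S\supseteq S_0$ and $S+e$ such that $z$ is supported by
$S+e$ but not by~$S$. Let $Y\subs X$ be the orbit of $z$ under $\fix(S)$. By
Lemma~\ref{lem:prim}, $\rho(\pi z):=\pi e$ defines a map from $Y$ onto the orbit
of~$e$. That orbit is infinite by disjoint amalgamation, so $Y$ is infinite.

For $i\in\rho[Y]$, the elements of $Y_i:=\rho^{-1}(i)$ are supported by $S+i$.
The stabiliser of $i$ in $\fix(S)$ is transitive on $Y_i$, and this action
factors through its action on $T_i$, that is, through a subgroup of $\Z/d\Z$.
Hence $|Y_i|\le d$, and for any subgroup of this stabiliser all orbits on $Y_i$
have the same length, which divides~$d$.

Suppose that $P\in[Y]^m$ is bad for $\fix(S)$, and let $H$ be its stabiliser.
Then $H$ preserves $K=\cl(\rho[P])$ and its label. So $H$ fixes each $i\in K$,
and it fixes $T_i$ pointwise if $i$ is not extreme in~$K$. Since $H$ fixes no
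element of $P$, the set $\rho[P]$ consists of extreme points, so it has at most
three elements. For each of them, $|P\cap Y_i|$ is at most $d$ and is a multiple
of a divisor of $d$ greater than~$1$. Thus $m$ is $d$-short. For all other $m$,
Fact~\ref{fct:bad} gives an $m$-selector on $Y$ with support~$S$.
\end{proof}

\section{Which $\Cm n$ follow from $\RC M$\,?}

We show that these two models account for all failures of the implication.

\begin{thm}\label{thm:C}
For $n\ge2$ and any set $M$ of integers $m\ge2$, $\ZF+\RC M$ proves $\Cm n$ if
and only if condition \eqref{C} holds.
\end{thm}

The lemmas and the proposition which follow are proved in~$\ZF$.

A \emph{block family} is a family $(Y_i)_{i\in I}$, with $I$ infinite, of
pairwise disjoint non-empty finite sets of equal size. For $F\subs I$ we put
$Y_F=\bigcup_{i\in F}Y_i$. The family is
\begin{itemize}
\item \emph{$d$-divisible} if for each $Z\subs Y_I$, $d$ divides $|Z\cap Y_i|$
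for almost all~$i$;
\item \emph{irreducible} if for each $Z\subs Y_I$, $Z\cap Y_i$ is $\emptyset$ or
$Y_i$ for almost all~$i$.
\end{itemize}
Both properties pass to infinite subfamilies. An irreducible family is
$d$-divisible if $d$ divides its block size. Moreover, each infinite subset of
its union contains infinitely many whole blocks.

\begin{lem}\label{lem:bundle}
Let $(Y_i)_{i\in I}$ be an infinite family of distinct $N$-element sets. There
are an infinite $J\subs I$, a group $G\le S_N$ and an irreducible block family
$(T_i)_{i\in J}$, where $T_i$ is a set of bijections $\{0,\dots,N-1\}\to Y_i$ on
which $G$ acts regularly by composition. For each orbit $O$ of $G$, the set
$t[O]\subs Y_i$ does not depend on $t\in T_i$.
\end{lem}

\begin{proof}
Among all block families $(T_i)_{i\in J}$ consisting of such bijections, take one
with least block size. By the pigeonhole principle it is irreducible. The set
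$t^{-1}T_i\subs S_N$ has only finitely many possible values, so by irreducibility
it is independent of $t\in T_i$ for almost all~$i$. Shrinking $J$, we may assume
that it is always the same set~$G$. Then $T_i=tG$ for all $t\in T_i$. It follows
that $G$ is closed under composition, so it is a group, and the last assertion
follows as well.
\end{proof}

\begin{lem}\label{lem:sylow}
Let a finite group act on a finite set $F$ so that the prime $p$ divides the
lengths of all orbits. Then there is a bad $m$-element set for each positive
multiple $m$ of $p$ with $m\le|F|$.
\end{lem}

\begin{proof}
A Sylow $p$-subgroup $H_0$ has no fixed point. Take subgroups
$H_0>H_1>\dots>H_l=1$, each normal of index $p$ in the preceding one. Let $F_j$
be the set of points moved by $H_j$, and choose $j$ with
$|F_{j+1}|<m\le|F_j|$. The set $F_{j+1}$ is $H_j$-invariant, and its size is
divisible by~$p$. The $H_j$-orbits in $F_j\setminus F_{j+1}$ have length~$p$.
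Adding suitably many of them to $F_{j+1}$ gives the required set.
\end{proof}

To argue with supports and symmetries inside $\ZF$, we use ordinal definability.
Call a set \emph{$x$-definable} if it is definable from the parameter $x$ and
ordinals. Several parameters are read as one tuple. This notion is expressible in
$\ZF$, and the $x$-definable sets have a well-ordering which is definable
uniformly in~$x$. The word ``least'' refers to this well-ordering.

Let $\acl(x)$ be the union of all finite $x$-definable sets (compare the ordinal
algebraic sets of~\cite{HL}). If $y\in\acl(x)$, then $\acl(x,y)\subs\acl(x)$. To
see this, take a definition of a finite set from $x,y$, let $y$ run through a
finite $x$-definable set, and form the union of the finite sets so defined.

For a finite $x$-definable set $F$, let $\Gal(F/x)$ be the group of permutations
of $F$ which preserve all $x$-definable relations on~$F$. If $x$ is
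$y$-definable, then $\Gal(F/y)\le\Gal(F/x)$. We need the following instance of
the Galois correspondence of model theory~\cite{Poi}:
\begin{equation}\label{eq:gal}
\text{a subset of $F$ is $x$-definable if and only if it is
$\Gal(F/x)$-invariant.}
\end{equation}
For the non-trivial direction, take a minimal non-empty $x$-definable set $E$ of
enumerations of~$F$. The pullback of an $x$-definable relation under $u\in E$ is
hereditarily finite, hence definable. By minimality it does not depend on~$u$.
Thus $vu^{-1}\in\Gal(F/x)$ for all $u,v\in E$. So if $Z$ is invariant, then
$Z_0=u^{-1}[Z]$ does not depend on $u\in E$, and $Z=\bigcup_{u\in E}u[Z_0]$ is
$x$-definable.

\begin{lem}\label{lem:finite}
Let $(Y_i)_{i\in I}$ be a $d$-divisible block family with an $m'$-selector on
$Y_I$, where $\gcd(m',d)>1$. Then the block size is less than~$m'$. Moreover,
$I\cap\acl(y)$ is finite whenever the family and the selector are $y$-definable.
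\end{lem}

\begin{proof}
Let $p$ be a prime dividing $m'$ and~$d$. Let $B$ be the set of all $i$ such that
$Y_i$ has a $(y,i)$-definable subset of size not divisible by~$d$. Applying
$d$-divisibility to the union of the least such subsets shows that $B$ is finite.
Also, $B$ is $y$-definable.

For $i\notin B$, \eqref{eq:gal} shows that $p$ divides the lengths of all orbits
of $\Gal(Y_i/y,i)$. This group preserves the selector, so $|Y_i|<m'$ by
Lemma~\ref{lem:sylow} and Fact~\ref{fct:bad}.

Similarly, let $F\subs I\setminus B$ be finite and $y$-definable. If
$Z\subs Y_F$ is $y$-definable, then each $Z\cap Y_i$ is $(y,i)$-definable, so $d$
divides~$|Z|$. The same argument, applied to $\Gal(Y_F/y)$, gives $|Y_F|<m'$.
Each finite subset of $(I\cap\acl(y))\setminus B$ lies in such an~$F$. So this
set has fewer than $m'$ elements.
\end{proof}

The next proposition is the main step. A $d$-short number forces a geometry on
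the index set in which closed sets have at most \emph{two} extreme points. In
such a geometry a $\Z/p\Z$-torsor can be lifted canonically to a
$\Z/p^k\Z$-torsor. This produces blocks which are too large for
Lemma~\ref{lem:finite}.

\begin{prp}\label{prp:main}
Let $d>1$ be squarefree, let $m$ be $d$-short, and let $\gcd(m',d)>1$. If\/
$\RC m$ and $\RC{m'}$ hold, then there is no $d$-divisible block family.
\end{prp}

\begin{proof}
Write $m=m_1+m_2+m_3$ with $0\le m_j\le d$, and choose primes $p_j$ dividing both
$m_j$ and~$d$. Number them so that $p:=p_1$ is the largest.

Suppose that there is a $d$-divisible block family. By $\RC{m'}$, its union has
an infinite subset $Z$ with an $m'$-selector. Infinitely many of the traces of
$Z$ on the blocks have the same positive size, and they form a $d$-divisible
family again. By Lemma~\ref{lem:finite} we can therefore take a $d$-divisible
family $(Y_i)_{i\in I}$ which has an $m'$-selector on $Y_I$ and whose block size
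$N$ is the largest possible for such a family.

Take $G$ and $(T_i)$ from Lemma~\ref{lem:bundle}. By the last assertion of that
lemma, $d$ divides the lengths of the orbits of $G$, so $d$ divides~$|G|$.
Applying $\RC m$ and shrinking $I$, we may assume that $T_i$ is defined for all
$i\in I$ and that $T_I$ carries an $m$-selector. Let $x$ be the tuple consisting
of both families and both selectors. For finite $F\subs I$ put
$$\cl(F):=I\cap\acl(x,F).$$
By Lemma~\ref{lem:finite} this set is finite. It contains $F$, and it is
$(x,F)$-definable. So each $F'\subs\cl(F)$ belongs to $\acl(x,F)$, and hence
$\cl(F')\subs\cl(F)$. Thus $\cl$ is an $x$-definable closure operator on the
finite subsets of~$I$. ``Closed'' and ``extreme'' now refer to it.

\step{Claim 1.} Each maximal proper closed subset of a closed set $K$ has the
form $K-u$.

\medskip
Let $L$ be such a subset. Call $a,b\in I\setminus L$ equivalent if
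$\cl(L+a)=\cl(L+b)$. The classes are finite, and $K\setminus L$ is one of them.
Let $r$ be its size. The union of the classes of size $r$ is $(x,L)$-definable
and is not contained in $L$, so it is infinite. The sets $Y_C$, for the classes
$C$ of size $r$, form a $d$-divisible family with an $m'$-selector and with block
size~$rN$. By the maximality of $N$ we get $r=1$.

\step{Claim 2.} If $u$ is an extreme point of $K$ and $w$ is an enumeration of
$T_{K-u}$, then $N_u:=\Gal(T_K/x,w,u)$ fixes $T_{K-u}$ pointwise, and induces on
$T_u$ the group of all permutations commuting with~$G$.

\medskip
Let $B_w$ be the set of all $i$ such that $T_i$ has a non-empty proper
$(x,w,i)$-definable subset. Applying irreducibility to the union of the least
such subsets shows that $B_w$ is finite. The union of the sets $B_w$, over all
enumerations $w$ of $T_{K-u}$, is finite and $(x,K-u)$-definable. So it is
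contained in $K-u$, and $u\notin B_w$. By~\eqref{eq:gal}, $N_u$ is transitive
on~$T_u$. It commutes with $G$, and the permutations of $T_u$ commuting with $G$
form a regular group of order~$|G|$. The claim follows.

\step{Claim 3.} A closed set $K$ has at most two extreme points. If it has two,
and $e\in K$ is not one of them, then $\Delta:=\Gal(T_K/x,K,e)$ induces on $T_e$
a group of order prime to~$p$.

\medskip
Let $u\ne v$ be extreme points of $K$, and let $e$ be any other point of~$K$. Let
$\Delta_0$ be the subgroup of $\Delta$ which stabilises both $T_u$ and~$T_v$. It
contains $N_u$ and~$N_v$.

Suppose that some $g\in\Delta_0$ induces on $T_e$ a permutation of order~$p_1$.
By Claim~2, we can multiply $g$ by elements of $N_u$ and $N_v$ so that it also
induces permutations of order $p_2$ on $T_u$ and of order $p_3$ on~$T_v$. Since
$g$ commutes with $G$, all its cycles on these three blocks have lengths $p_1$,
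$p_2$, $p_3$ respectively. As $m_j\le d\le|G|$, there are unions of cycles of
sizes $m_1,m_2,m_3$ in the three blocks. Together they form a bad $m$-element
set. This is impossible, because $\Delta$ preserves the $m$-selector. So the
group induced by $\Delta_0$ on $T_e$ has order prime to~$p$.

If $e$ were extreme, then $N_e\le\Delta_0$ would contradict this. This proves the
first assertion. It follows that $T_u\cup T_v$ is $(x,K)$-definable, so
$\Delta_0$ has index at most $2$ in~$\Delta$. If $p$ is odd, we are done. If
$p=2$, then all $p_j$ equal $2$, so $m$ and $|G|$ are even. The orbits of
$\Delta$ in $T_u\cup T_v$ have length $|G|$ or~$2|G|$. If the group induced on
$T_e$ had even order, then its orbits in $T_e$ would have even length too. Since
$m\le3|G|$, Lemma~\ref{lem:sylow} would give a bad $m$-element subset of
$T_e\cup T_u\cup T_v$. This proves Claim~3.

\step{Choosing points.}
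Fix $c\in G$ of order~$p$. Let $e\in I$, and let $Q\subs T_e$ be an orbit of
$\langle c\rangle$. We regard $Q$ as a $\Z/p\Z$-torsor, with $t+1:=tc$. The
constructions below are uniform in $Q$ and involve no choices.

Let $\cR$ be the set of all closed sets which have two incomparable closed
subsets containing~$e$. Closed supersets of members of $\cR$ belong to $\cR$, so
$\cR$ is directed. To see that it is non-empty, take $a\notin\cl(\{e\})$. The set
of all $b$ with $|\cl(\{e,b\})|=|\cl(\{e,a\})|$ is $(x,e)$-definable and contains
$a$, so it is infinite. For such a $b$ outside $\cl(\{e,a\})$, the two closures
are incomparable.

We define $t_K\in Q$ for $K\in\cR$ by recursion on~$|K|$. By Claims~1 and~3, $K$
has one or two maximal proper closed subsets containing~$e$. If there is only
one, say $L$, then $L\in\cR$, and we put $t_K:=t_L$. If there are two, then by
Claim~3 the group $\Gal(T_K/x,K,Q)\le\Delta$ acts on $Q$ as a group of
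translations of order prime to $p$, hence trivially. By~\eqref{eq:gal} the points
of $Q$ are $(x,K,Q)$-definable, and we let $t_K$ be the least one.

\step{Lifting.}
For $K\in\cR$ let $\cR_K:=\{L\in\cR:L\subs K\}$. By recursion on $|K|$ we define
$h_K:\cR_K\to\Z$ such that for all $L\in\cR_K$:
\begin{itemize}
\item[(i)] $t_K=t_L+h_K(L)$;
\item[(ii)] $h_K-h_L$ is constant on $\cR_L$.
\end{itemize}
Put $h_K(K):=0$. The rest of $\cR_K$ is the union of the sets $\cR_{L_j}$, where
$L_j$ runs through the maximal proper closed subsets of $K$ which belong
to~$\cR$. There are at most two of them. If there are two and
$L_0:=L_1\cap L_2\in\cR$, put $B_1=B_2:=L_0$. Otherwise the sets $\cR_{L_j}$ are
disjoint, and we put $B_j:=L_j$. For $L\in\cR_{L_j}$ define
$$h_K(L):=h_{L_j}(L)-h_{L_j}(B_j)+[t_K-t_{B_j}],$$
where $[t-t']$ is the $l\in\{0,\dots,p-1\}$ with $t=t'+l$. In the first case the
two definitions overlap on $\cR_{L_0}$. There they agree, since by (ii) the first
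two terms add up to $h_{L_0}(L)$. The definition does not depend on the numbering
of the $L_j$, and (i) and (ii) follow from the same properties of the~$h_{L_j}$.

Fix $k\ge1$ with $p^k\ge m'$. Let $\widetilde Q$ be the set of all functions
$h:\cR\to\Z/p^k\Z$ such that $h-h_K$ is constant modulo $p^k$ on $\cR_K$ for each
$K\in\cR$. By (ii) and directedness, such a function exists and is unique once
its value at one member of $\cR$ is prescribed. So $\widetilde Q$ is a
$\Z/p^k\Z$-torsor under addition of constants. By (i) and directedness, the point
$$\theta(h):=t_K+h(K)\in Q$$
does not depend on $K\in\cR$. Clearly $\theta(h+l)=\theta(h)+l$.

\step{The contradiction.}
Let $\widetilde T_e$ be the set of all pairs $(Q,h)$, where $Q$ is an orbit of
$\langle c\rangle$ in $T_e$ and $h\in\widetilde Q$. We show that the block family
$(\widetilde T_e)_{e\in I}$ is irreducible. Let $Z\subs\widetilde T_I$, and put
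$Z_Q:=\{h:(Q,h)\in Z\}$. Call $Q$ \emph{split} if
$\emptyset\ne Z_Q\ne\widetilde Q$.

Fix an ordering of the subsets of $\Z/p^k\Z$. For split $Q$, consider those
$h\in\widetilde Q$ for which $\{l:h+l\in Z_Q\}$ comes first in this ordering. Any
two of them differ by an element of the stabiliser of~$Z_Q$. This stabiliser is a
proper subgroup, so it lies in $p\Z/p^k\Z$. Hence $\theta$ maps all these $h$ to
a single point of~$Q$. The set of points obtained in this way contains no
block~$T_e$. As $(T_e)$ is irreducible, only finitely many $T_e$ contain a
split~$Q$. Applying irreducibility once more, to the union of all $Q$ with
$Z_Q=\widetilde Q$, we see that $Z\cap\widetilde T_e$ is $\emptyset$ or
$\widetilde T_e$ for almost all~$e$.

The blocks $\widetilde T_e$ have size $|G|p^{k-1}$, which is a multiple of $d$
and at least~$m'$. By $\RC{m'}$ and irreducibility, the union of infinitely many
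of them carries an $m'$-selector. This contradicts Lemma~\ref{lem:finite}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that \eqref{C} fails for~$d$. If all members of $M$ are coprime to $d$,
use Proposition~\ref{prp:CYC}. If no member of $M$ is $d$-short, use
Proposition~\ref{prp:GEO}. In both cases $\RC M+\neg\Cm n$ has a permutation
model, and Pincus' theorem applies.

Conversely, assume \eqref{C} and $\RC M$, and suppose that some infinite family
of $n$-element sets has no infinite subfamily with a choice function. Take
$G\le S_n$ and $(T_i)$ from Lemma~\ref{lem:bundle}. By the last assertion of that
lemma, $G$ has no fixed point. Let $d$ be the product of the primes
dividing~$|G|$. The orbit lengths of $G$ are divisors of $|G|$ greater than $1$,
so $n$ is a $d$-sum. But $(T_i)$ is $d$-divisible, which by \eqref{C} contradicts
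Proposition~\ref{prp:main}. There are only finitely many possibilities for $G$,
so this argument uses only finitely many members of~$M$.
\end{proof}

\begin{cor}\label{cor:table}
For $m,n\ge2$, $\ZF$ proves $\RC m\Rightarrow\Cm n$ if and only if $(m,n)$
appears in table~\eqref{T}. In particular, $\ZF$ proves $\RC n\Rightarrow\Cm n$
if and only if $n\in\{2,3,4,6\}$.
\end{cor}

\begin{proof}
If $\gcd(m,d)>1$, then $m$ is $d$-short exactly when $m\le3d$. So for $M=\{m\}$,
condition \eqref{C} consists of two parts:
\begin{itemize}
\item[(a)] $n$ is not a sum of primes which do not divide $m$;
\item[(b)] $m\le3d$ whenever $n$ is a $d$-sum.
\end{itemize}
Each pair in the table satisfies~(a). It also satisfies (b): this is trivial for
$m\le6$, and for $n=3,5,7$ the least possible $d$ is $3,5,6$ respectively.

Conversely, assume (a) and~(b). Then $m\in\{p,2p,3p\}$ for each prime $p\mid n$.
We apply (a) to pairs of primes.
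\begin{itemize}
\item If $m\in\{2,4\}$, then $n$ is a power of $2$, and the primes $3,5$ give
$n<8$.
\item If $m\in\{3,9\}$, then $n$ is a power of $3$, and the primes $2,5$ give
$n<4$.
\item If $m=6$, then $n$ has no prime divisors other than $2$ and $3$, and the
primes $5,7$ give $n<24$. Also $12=5+7$, $16=5+11$ and $18=7+11$ are excluded.
\end{itemize}
In the remaining cases $n$ is a power of a prime $p\ge5$. The primes $2,3$
exclude $m=p$. For $m=10$ the primes $3,7$ give $n=5$, and for $m=15$ the primes
$2,7$ give $n=5$. For $m=2p$ with $p\ge7$, the primes $3,5$ leave only
$(m,n)=(14,7)$. Finally, the primes $2,5$ exclude $m=3p$ with $p\ge7$.
\end{proof}

\end{document}
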